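\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vk}{\varkappa}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\lap}{\lessapprox}
\renewcommand{\Re}{\operatorname{Re}}
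\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}
\title[The uniqueness threshold for Schr\"odinger equations]{The uniqueness threshold for time-dependent Schr\"odinger equations in the strongly sublinear regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem for
\[
i\partial_t\Psi+\Delta\Psi+g(\Psi)=0\quad\text{in }\R^N,\ N\ge2,
\]
when $g(s)/s$ has a singularity of logarithmic type at the origin. We prove that solutions are determined by their initial data if and only if
\[
\int_0\frac{ds}{|sg'(s)-g(s)|}=\infty.
\]
If the integral diverges, uniqueness holds in $L^\infty_tH^1_x$. If it converges, there is a Schwartz datum with a continuum of nowhere vanishing Schwartz solutions, all of which conserve mass and energy. For $g(s)=-s|\ln s^2|^\beta$ near the origin, uniqueness holds exactly when $\beta\le2$. On both sides of the threshold, we also obtain global solutions and the orbital stability of the set of normalized ground states.
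\end{abstract}
\maketitle

\section*{Introduction}
\setcounter{section}{1}

This paper deals with the Cauchy problem
\begin{equation}\label{eq}
i\partial_t\Psi+\Delta\Psi+g(\Psi)=0\quad\text{in }\R^N,\ N\ge2,\qquad\Psi(0)=\Psi_0,
\end{equation}
where $g$ is gauge invariant and need not be Lipschitz continuous at the origin. Our main interest is the \emph{strongly sublinear} regime, in which $g(s)/s\to-\infty$ as $s\to0$. The formally conserved quantities are the mass $|\Psi|_2^2$ and the energy
\[
J(\Psi)=\frac12\int_{\R^N}|\nabla\Psi|^2\,dx-\int_{\R^N}G(|\Psi|)\,dx,\qquad G(s)=\int_0^sg(t)\,dt.
\]

The best-known example is $g(s)=s\ln s^2$, from \cite{BBM}. Cazenave and Haraux \cite{CH} discovered that in this case
\begin{equation}\label{eq:CH}
\bigl|\Im\bigl[(g(z)-g(z'))\overline{(z-z')}\bigr]\bigr|\le C|z-z'|^2,
\end{equation}
which gives uniqueness in spite of the singularity. The later Cauchy theory rests on this inequality: see \cite{CG,HO} for the logarithm and \cite{Hayashi,Bensaid} for its perturbations by powers. The stability of its ground states was proved in \cite{Caz83,Ardila}.

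For standing waves one can go much further. Mederski and Schino \cite{MS} found energy minimizers with prescribed mass for general strongly sublinear $g$ and proved that minimizing sequences are compact up to translations. They left open the dynamics of \eqref{eq}, and with it orbital stability. The first question here is which of these equations define a flow at all. We answer it for singularities of logarithmic type, among which the threshold turns out to lie.

Our assumptions are as follows.
\begin{itemize}
\item[(g0)] $g(0)=0$ and $g(z)=-h(\ln\frac1{|z|})\,z$ for $z\in\mathbb C\setminus\{0\}$, where $h\in\mathcal C^1(\R,\R)$.
\item[(g1)] $|h'(L)|\le Ce^{p|L|}$ for $L\le0$, where $p>0$ and $(N-2)p\le2$.
\item[(g2)] For some $L_*>0$, $|h'|$ is positive and monotone on $(L_*,\infty)$, and $h$ extends holomorphically to $\{\Re z>L_*,\ |\Im z|<1\}$ with $|h''(z)|\le C|h'(\Re z)|/\Re z$.
\end{itemize}
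Condition (g1) limits the growth of $g$ at infinity. Condition (g2) says that $g(s)/s$ behaves at the origin like a regular function of $\ln s$, of either sign. Since $sh'(\ln\frac1s)=sg'(s)-g(s)$, the following Osgood-type condition can be written in two ways:
\begin{equation}\label{eq:O}
\int_0\frac{ds}{|sg'(s)-g(s)|}=\int^\infty\frac{dL}{|h'(L)|}=\infty.
\end{equation}

Solutions are meant in the sense of distributions. Those in $L^\infty(0,T;H^1(\R^N))$ are continuous in time with values in $L^2_{\rm loc}$, so their initial data make sense. We write $\mathscr S$ for the Schwartz space.

\begin{Th}\label{th:main}
If (g0)--(g2) hold, then the following are equivalent.
\begin{itemize}
\item[(i)] Condition \eqref{eq:O} is satisfied.
\item[(ii)] For every $T>0$ and $\Psi_0$, \eqref{eq} has at most one solution in $L^\infty(0,T;H^1(\R^N))$.
\item[(iii)] For every $\Psi_0$, \eqref{eq} has at most one solution in $\mathcal C([0,1];\mathscr S(\R^N))$.
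\end{itemize}
\end{Th}

The main part is that (iii) implies (i). We prove it in a stronger form.

\begin{Th}\label{th:multi}
Assume that (g0) and (g2) hold and \eqref{eq:O} fails. Then every neighbourhood of $0$ in $\mathscr S(\R^N)$ contains a datum $\Psi_0$ for which \eqref{eq} has a family of smooth, nowhere vanishing solutions
\[
\Psi_\sigma^*\in\mathcal C([0,1];\mathscr S(\R^N)),\qquad\sigma\in[0,1],
\]
any two of which differ at arbitrarily small positive times.
\end{Th}

These solutions also belong to $\mathcal C^1([0,1];L^2)$, so they conserve mass and energy. Hence uniqueness cannot be restored by requiring smoothness, decay faster than any power, or the conservation laws.

\begin{Cor}
Let (g0) and (g1) hold, and let $g(s)=\pm s|\ln s^2|^\beta(\ln|\ln s^2|)^{\gamma}$ for small $|s|$, with $\beta>0$ and $\gamma\in\R$. Then uniqueness holds for \eqref{eq} if and only if $\beta<2$, or $\beta=2$ and $\gamma\le1$.
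\end{Cor}

For instance, uniqueness holds for $g(s)=-s(\ln s^2)^2$, although \eqref{eq:CH} is false there, and it fails for $g(s)=s(\ln s^2)^3$.

\begin{Rem}
The proof of Theorem \ref{th:multi} uses $N\ge2$, and we make no claim for $N=1$. Sublinear powers do not satisfy (g2). For the logarithm itself, \cite{Hayashi,Bensaid} allow a faster growth at infinity than (g1).
\end{Rem}

Our last result concerns the stability question of \cite{MS}. Let $G_+(s)=\int_0^s\max\{g,0\}\,dt$ for $s\ge0$ and assume
\begin{itemize}
\item[(g3)] $\lim_{s\to0}g(s)/s=-\infty$, $\lim_{s\to\infty}G_+(s)/s^{2+4/N}=0$, and $G(\xi_0)>0$ for some $\xi_0>0$.
\end{itemize}
Set $c(\rho)=\inf\{J(u):u\in H^1,\ |u|_2\le\rho\}$ and $\mathcal G_\rho=\{u\in H^1(\R^N,\mathbb C):|u|_2=\rho,\ J(u)=c(\rho)\}$.

\begin{Th}\label{th:stab}
Let (g0)--(g3) hold.

(i) If $\Psi_0\in H^1$ and $J(\Psi_0)<\infty$, then \eqref{eq} has a solution $\Psi\in L^\infty(\R;H^1)\cap\mathcal C(\R;L^2)$ with
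\begin{equation}\label{eq:laws}
|\Psi(t)|_2=|\Psi_0|_2\quad\text{and}\quad J(\Psi(t))\le J(\Psi_0)\quad\text{for all }t.
\end{equation}
Under \eqref{eq:O}, it is unique, conserves the energy, and belongs to $\mathcal C(\R;H^1)$.

(ii) There is $\bar\rho>0$ with the following property. For every $\rho>\bar\rho$ and $\eps>0$ there is $\delta>0$ such that every solution satisfying \eqref{eq:laws}, $\bigl||\Psi_0|_2-\rho\bigr|<\delta$, and $J(\Psi_0)<c(\rho)+\delta$ stays within $H^1$-distance $\eps$ of $\mathcal G_\rho$ for all times.
\end{Th}

Non-uniqueness for nonlinear Schr\"odinger equations is known for very rough periodic solutions \cite{Christ,Peng}. For the complex Ginzburg--Landau equation it was obtained in \cite{DS}, with data of infinite energy. Passing a perturbation through infinitely many scales in finite time is the idea of \cite{Christ} and, for the Navier--Stokes equations, of \cite{CP}. In those works the perturbation comes from small scales and the solutions are not smooth up to $t=0$. In Theorem \ref{th:multi} it comes from spatial infinity.

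Here is the mechanism. A slowly varying background has amplitude $e^{-L_n}$ near a point $z_n$, where $|z_n|\to\infty$. Near $z_n$ we add a wave packet, the \emph{pump}, whose amplitude is a fixed fraction of that of the background. The two amplify a pair of weak waves by four-wave resonance, at a rate comparable to $|h'(L_n)|$. A faint and very fast packet, the \emph{probe}, then copies one of the amplified waves from $z_n$ to $z_{n-1}$. The $n$-th step takes a time comparable to $(L_{n+1}-L_n)/|h'(L_n)|$. Thus a signal can arrive from infinity in finite time precisely when \eqref{eq:O} fails. Pumps and probes are part of $\Psi_0$, while the signal is not.

The difficulty is that errors can also grow, at the rate $|h'|$, which is unbounded at infinity. We therefore build solutions that are accurate beyond all orders, and then remove the remainder level by level. Chains of resonant rectangles and multiphase geometric optics are borrowed from \cite{CKSTT,CDS}, and the use of expansions with exponentially small remainders against instabilities from \cite{Gerard,Thomann}. The uniqueness proof combines the idea behind \eqref{eq:CH} and the localization used in \cite{CH,HO} with Yudovich's argument \cite{Yud}. The stability proof is that of Cazenave and Lions \cite{CL}, with the compactness supplied by \cite{MS}.

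In Section \ref{SecP} we introduce a perturbed nonlinearity and prove uniqueness. Section \ref{SecS} contains the proof of Theorem \ref{th:stab}. In Section \ref{SecM} we prove Theorem \ref{th:multi} and complete the proof of Theorem \ref{th:main}.

Throughout, $\cN:=-g$. We fix a function $\chi\colon\R\to[0,1]$ that equals $1$ on $(-\infty,1]$, vanishes on $[2,\infty)$, and satisfies $|\chi^{(j)}|\le C^jj!^2$. From (g2), for large $L$,
\begin{equation}\label{eq:h}
\begin{gathered}
L^{-C}\le|h'(L)|\le L^C,\qquad h'(L+z)=h'(L)\bigl(1+O(1/L)\bigr)\ \text{ if }|z|<1,\\
C^{-1}|h'(L)|\le|h'(L')|\le C|h'(L)|\ \text{ if }L\le L'\le2L.
\end{gathered}
\end{equation}

\section{The perturbed nonlinearity and uniqueness}\label{SecP}

Assume (g0)--(g2). For large $L$ let $\kappa(L)=1+\max_{[0,L]}|h'|$ and
\[
\cN^L(z)=h\bigl(\min\{\ln\tfrac1{|z|},L\}\bigr)z,\qquad\cN_2(z)=\cN^0(z)-h(0)z,\qquad\cN_1^L=\cN^L-\cN_2.
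\]

\begin{Lem}\label{lem:pert}
We have $|\cN-\cN^L|\le e^{-L/2}$, the Lipschitz constant of $\cN_1^L$ is at most $CL\kappa(L)$, and
\begin{gather*}
\bigl|\Im\bigl[(\cN_1^L(z)-\cN_1^L(z'))\overline{(z-z')}\bigr]\bigr|\le\kappa(L)|z-z'|^2,\\
|\cN_2(z)-\cN_2(z')|\le C\bigl(|z|^p1_{|z|>1}+|z'|^p1_{|z'|>1}\bigr)|z-z'|.
\end{gather*}
\end{Lem}
\begin{proof}
Write $\cN_1^L(z)=f(\ln|z|)z$, where $f$ is real and $\kappa(L)$-Lipschitz. If $0<|z|\le|z'|$, then the imaginary part has modulus
\[
|f(\ln|z|)-f(\ln|z'|)|\,|\Im(z\overline{z'})|\le\kappa(L)\frac{|z'|-|z|}{|z|}\,|z|\,|z-z'|.
\]
The other claims follow directly from (g1) and \eqref{eq:h}.
\end{proof}

\begin{Prop}\label{pr:uniq}
If \eqref{eq:O} holds, then two solutions $u,v\in L^\infty(0,T;H^1)$ to \eqref{eq} coincide.
\end{Prop}
\begin{proof}
Let $R$ be large, $L=(N+2)\ln R$, $\chi_R=\chi(|x|/R)$, and $w=\chi_R(u-v)$. By Lemma \ref{lem:pert},
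\[
i\partial_tw+\Delta w=\chi_R\bigl(\cN_1^L(u)-\cN_1^L(v)\bigr)+f_1+f_2,\qquad|f_1(t)|_2\le C/R,\quad|f_2|\le m|w|,
\]
where $m$ is independent of $R$ and $m\in L^\infty(0,T;L^N)$ by (g1). The pair $(4,r)$ with $r=2N/(N-1)$ is admissible, and on an interval $I$,
\[
\|mw\|_{L^{4/3}L^{r'}}\le C|I|^{1/2}\|w\|_{L^4L^r}.
\]
Let $y=|w|_2^2+R^{-2}$ and $I=[t_0,t_0+\delta]\cap[0,T]$, with $\delta=c/(L\kappa(L))$ and $c$ small. Strichartz's estimates \cite[Theorem 2.3.3]{CazBook} give $\|w\|^2_{L^\infty(I;L^2)}+\|w\|^2_{L^4(I;L^r)}\le Cy(t_0)$. We insert this in the identity for $\frac d{dt}|w|_2^2$ and use Lemma \ref{lem:pert}:
\[
y(t)\le\bigl(1+C\kappa(L)\delta+C\delta^{1/2}\bigr)y(t_0)\quad\text{for }t\in I.
\]
Since $\delta^{-1/2}\le C(\kappa(L)+L)$, iteration yields
\begin{equation}\label{eq:y}
y(t)\le Ce^{C(\kappa(L)+L)(t-s)}y(s)\quad\text{for }0\le s\le t\le T.
\end{equation}

Let $\varrho_j=\exp(2^j)$, and say that $(P_j)$ holds at time $t$ if $\|u(t)-v(t)\|_{L^2(|x|\le2\varrho_j)}\le1/\varrho_j$. For large $j$, \eqref{eq:y} with $R=\varrho_j$ shows that $(P_j)$ at time $s$ implies $(P_{j-1})$ on $[s,s+\sigma_j]\cap[0,T]$, where
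\[
\sigma_j=c\min\bigl\{1,\,2^j/\kappa((N+2)2^j)\bigr\}.
\]
By (g2), the nondecreasing function $\kappa$ is either bounded or comparable to $|h'|$. Hence $\sum_j\sigma_j=\infty$ by \eqref{eq:O}. Every $(P_j)$ holds at $t=0$, and $(P_j)$ implies $(P_{j-1})$. Therefore $(P_j)$ holds on all of $[0,T]$ for every large $j$, and $u=v$.
\end{proof}

\section{Global solutions and orbital stability}\label{SecS}

Assumptions (g0)--(g3) imply those of \cite[Theorem 1.5]{MS}, which states the following. There is $\bar\rho>0$ such that, if $\rho_n\to\rho>\bar\rho$ and $u_n\in H^1(\R^N,\R)$ satisfy $|u_n|_2\le\rho_n$ and $J(u_n)\to c(\rho)$, then $u_n$ is relatively compact in $H^1$ up to translations. Since $J(|u|)\le J(u)$, the value $c(\rho)$ is the same for real and for complex functions.

\begin{proof}[Proof of Theorem \ref{th:stab}]
Write $G=G_+-G_-$, so that $G_-\ge0$. If $u_n$ is bounded in $H^1$ and $u_n\to u$ in $L^2$, then $\int G_+(|u_n|)\to\int G_+(|u|)$, while the other two terms of $J$ are lower semicontinuous. Thus, for such sequences,
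\begin{equation}\label{eq:lsc}
J(u)\le\liminf_nJ(u_n),\qquad\text{and }u_n\to u\text{ in }H^1\text{ if }J(u_n)\to J(u)<\infty.
\end{equation}

(i) For large $L$, the primitive of $-\cN^L$ is $G_+-G_-^L$, where $0\le G_-^L\nearrow G_-$. The problem with $-\cN^L$ in place of $g$ is locally well posed in $H^1$ and conserves its mass and energy \cite[Chapter 4]{CazBook}. By (g3) and the Gagliardo--Nirenberg inequality, its solutions $\Psi^L$ are global and bounded in $H^1$ uniformly in $L$ and $t$. Moreover,
\[
\Bigl|\frac d{dt}\int(1-\chi_R)|\Psi^L|^2\,dx\Bigr|\le C/R.
\]
By the equation and the Arzel\`a--Ascoli theorem, a subsequence converges in $\mathcal C_{\rm loc}(\R;L^2)$ to a solution to \eqref{eq}. Fatou's lemma gives \eqref{eq:laws}. Under \eqref{eq:O}, Proposition \ref{pr:uniq} applies in both time directions. Restarting from $\Psi(t)$ then gives $J(\Psi_0)\le J(\Psi(t))$, and continuity in $H^1$ follows from \eqref{eq:lsc}.

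(ii) If the claim fails, there are $u_n=\Psi_n(t_n)$ with $|u_n|_2\to\rho$, $\limsup_nJ(u_n)\le c(\rho)$, and $\dist_{H^1}(u_n,\mathcal G_\rho)\ge\eps$. This sequence is bounded in $H^1$. A dilation by a factor tending to $1$ restores the mass $\rho^2$, so $\liminf_nJ(|u_n|)\ge c(\rho)$. Hence $J(|u_n|)\to c(\rho)$, and $|u_n|$ converges in $H^1$ up to translations and a subsequence. Then $u_n$ is tight, so a subsequence converges in $L^2$ to some $u$. By \eqref{eq:lsc}, $u\in\mathcal G_\rho$ and $u_n\to u$ in $H^1$, a contradiction.
\end{proof}

\section{Multiple solutions}\label{SecM}

In this section (g0) and (g2) hold and \eqref{eq:O} fails. We fix a small absolute constant $\eta>0$, a large absolute constant $K$, and then a large integer $n_0$. Until the last step we work on $[0,1]\times\R^N$ with finitely many levels $n_0\le n\le M$, where $M>n_0$ is arbitrary. The constants $C,c>0$ never depend on $n$, $n_0$, or $M$, and all inequalities are asserted for $n_0$ large enough.

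\subsection{Geometric setting}
For $n\ge n_0$ let
\[
D_n=e^{n^3},\quad\eps_n=e^{-n^2},\quad\ell_n=e^{(n-4)^3},\quad R_n=\eps_n^{-2}D_n,\quad L_n=n^{7/2},\quad a_n=e^{-L_n},
\]
and $\gamma_n=\frac\eta2|h'(L_n)|$. With $z(s)=a_n(1+\eta e^{is})$, set
\begin{equation}\label{eq:mu}
\mu_n=\frac1{2\pi}\int_0^{2\pi}\Bigl(2\,\partial_z\cN(z(s))-\frac{\cN(z(s))}{a_n}\bigl(1+\eta^{-1}e^{-is}\bigr)\Bigr)ds.
\end{equation}
This number is real and $|\mu_n|\le n^C$. In the plane $\R^2\times\{0\}$ choose vectors $\zeta_n$ and unit vectors $\omega_n\perp\zeta_n$ such that
\[
|\zeta_n|=\ell_n,\qquad2\zeta_n\cdot\zeta_{n+1}=\mu_n.
\]
Consecutive $\zeta_n$ are thus almost orthogonal, and so are consecutive $\omega_n$. Put
\[
Z_n=\eps_n^{-1}D_n\omega_n,\qquad z_{n_0-1}=0,\qquad z_n=z_{n-1}-D_n\omega_n.
\]
Note that $\ell_{n+2}\ll D_{n-1}$ and $D_n\ll|Z_n|\ll R_n\ll D_{n+1}$. Next, let
\[
\fd_n=\eps_{n+1}\frac{a_{n+1}}{a_n}\frac{\ell_{n+1}}{|Z_{n+1}|},\qquad\fp_n=\eps_n\frac{\ell_{n+1}}{|Z_n|},\qquad\fg_n=\frac{a_nD_n^{-1/2}}{a_{n+1}D_{n+1}^{-1/2}}.
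\]
The signal will lose the factors $\fd_n$ and $\fp_n$ when it is delivered to $z_n$ and picked up from there, and $\fg_n$ is the net gain we want. Accordingly, we define the amplification time $\tau_n$ by
\begin{equation}\label{eq:tau}
\fd_n\,e^{\gamma_n\tau_n}\,\fp_n=\fg_n.
\end{equation}
Then $\gamma_n\tau_n=2(L_{n+1}-L_n)+O(n^2)\sim7n^{5/2}$. By \eqref{eq:h}, $\tau_n\ge n^{-C}$ and
\begin{equation}\label{eq:sum}
\sum_{n\ge n_0}\tau_n\le C\int_{L_{n_0}}^\infty\frac{dL}{|h'(L)|}\le\frac1{2K}.
\end{equation}
This is the only place where the failure of \eqref{eq:O} is used.

Let $t_M=0$, $t_n=t_{n+1}+\tau_n$, and $X_n(t)=z_n+2(t-t_n)Z_n$. The point $X_n$ passes $z_n$ at time $t_n$. It passes $z_{n-1}$ at time $t_n+\eps_n/2$, which lies in the interval $\cJ_n=[t_n+\eps_n/4,t_n+\eps_n]$. Define
\begin{align*}
\cA_n&=\{(t,x):\dist(x,z_n+[-3,3]Z_n)\le(100+4t)\ell_{n+1}\},\\
\cB_n&=\{(t,x):|x-X_n(t)|\le(20+2t)\ell_n\}\subset\cA_n.
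\end{align*}
On $\cA_n$ we have $|x|\le4|Z_n|$ and, if $n>n_0$, also $|x|\ge D_{n-1}/2$. Therefore $\cA_n\cap\cA_m=\emptyset$ if $|n-m|\ge2$. On $\cA_n\cap\cA_{n+1}$ we have $|x-z_n|\le C\ell_{n+2}$. The sets $\cB_n$ are pairwise disjoint, because $X_n$ and $X_{n+1}$ pass $z_n$ at times about $\tau_n$ apart.

\subsection{Functional setting}
A \emph{profile} is a smooth function $U$ of $(t,x)$ and of angles $\theta_n,\vt_n\in\R/2\pi\mathbb Z$, $n_0\le n\le M$, that is independent of $\theta_n$ outside $\cA_n$ and of $\vt_n$ outside $\cB_n$. We write $U=\sum_kU_k(t,x)e^{ik}$. Here $k$ runs over the integer combinations of the angles, and $|k|$ is the sum of the moduli of the coefficients. The function $U_k$ is supported in the intersection $\cO_k$ of the sets attached to the angles that occur in $k$. We only consider $k$ with $\cO_k\ne\emptyset$. If $k\neq0$ and $n=n(k)$ is its lowest level, then $k$ involves at most $\theta_n$, $\theta_{n+1}$, and one of $\vt_n,\vt_{n+1}$.

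A profile gives a function $u(t,x)$ through the substitution
\begin{equation}\label{eq:sub}
\theta_n=\zeta_n\cdot x-|\zeta_n|^2t,\qquad\vt_n=Z_n\cdot x-|Z_n|^2t.
\end{equation}
It turns $k$ into $\xi_k\cdot x-(|\xi_k|^2-\lambda_k)t$, which defines $\xi_k$ and $\lambda_k$. Then $i\partial_tu+\Delta u-\cN(u)$ comes from the profile $\cE(U)$ given by
\[
\cE(U)_k=(i\cT_k-\lambda_k+\Delta)U_k-\cN(U)_k,\qquad\cT_k=\partial_t+2\xi_k\cdot\nabla.
\]
We omit the index of $\cT$ when it is clear. We call \emph{resonant} the indices
\[
0,\quad\pi_n:=\theta_n+\theta_{n+1},\quad\vk_n:=\theta_n+\vt_n\quad\text{(even)},\qquad\theta_n,\quad\vt_n\quad\text{(odd)}.
\]
For them $\lambda_k=0$, except that $\lambda_{\pi_n}=\mu_n$. Let $\Pi$ be the projection onto the resonant indices, and $\Pi'$ the projection onto the other indices with $|k|\le e^{n(k)}$.

\begin{Lem}\label{lem:res}
If $k$ is not resonant and $|k|\le e^{n(k)}$, then $|\lambda_k|\ge\ell_{n(k)}^2$.
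\end{Lem}
\begin{proof}
Let $n=n(k)$ and $k=j_1\theta_n+j_2\theta_{n+1}+j_3\vt_m$, with $m\in\{n,n+1\}$. Let $\zeta'$ be the one of $\zeta_n,\zeta_{n+1}$ that is almost parallel to $Z_m$, and let $j'$ be its coefficient. Then
\[
\lambda_k=(j_3^2-j_3)|Z_m|^2+2j_3j'\,Z_m\cdot\zeta'+(j_2^2-j_2)\ell_{n+1}^2+(j_1^2-j_1)\ell_n^2+j_1j_2\mu_n.
\]
Each of the numbers $|Z_m|^2$, $|Z_m\cdot\zeta'|$, $\ell_{n+1}^2$, $\ell_n^2$, $|\mu_n|$ is at least $e^{n^2}$ times the next. So $|\lambda_k|\ge\ell_n^2$ unless the first four terms vanish, in which case $k$ is resonant.
\end{proof}

We need a local scale that never increases along the relevant characteristics. Let $\cF_M=[0,1]\times\R^N$ and
\[
\cF_n=\{(t,x):\dist(x,z_n+[0,3]Z_{n+1})\le(1+t)R_n\}\quad\text{for }n_0\le n<M.
\]
Define
\[
\nu(t,x)=\min\{n:(t,x)\in\cF_n\},\qquad D=D_{\nu(t,x)}.
\]

\begin{Lem}\label{lem:nu}
(i) If $n<M$, then $\{|x|\le R_n/2\}\subset\cF_n\subset\{|x|\le R_{n+1}/2\}$. For all $n$, $\nu\in\{n-1,n\}$ on $\cA_n$.

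(ii) If $k$ is resonant, then a characteristic of $\cT_k$ that enters $\cO_k$ stays there, and $\nu$ does not increase along it from then on.
\end{Lem}
\begin{proof}
The inclusions are clear, and so is $\cA_n\subset\cF_n$. The set $\cF_n$ misses $\cA_m$ for $m\ge n+3$ because of the size of $|x|$. It also misses $\cA_{n+2}$, whose axis passes through $z_{n+1}=z_n-D_{n+1}\omega_{n+1}$ almost orthogonally to $\omega_{n+1}$. This proves (i).

The radii of $\cA_n$ and $\cB_n$ grow fast enough to make $\cO_k$ forward invariant. It remains to see that the characteristics cannot leave $\cF_n$. By the above, only $k\in\{0,\theta_{n+1},\vt_{n+1},\vk_{n+1}\}$ needs checking. The velocity is then $0$ or $2Z_{n+1}$, up to a vector of length at most $2\ell_{n+1}\le R_n$. Inside $\cB_{n+1}$, motion along $Z_{n+1}$ does not increase the distance from $z_n+[0,3]Z_{n+1}$.
\end{proof}

Let $\varphi_n=\chi(|x|/R_n)-\chi(|x|/R_{n-1})$, where the second term is omitted if $n=n_0$ and the first is replaced with $1$ if $n=M$. The amplitude of the background is
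\[
a(x)=\exp\Bigl(-\sum_n\varphi_n(x)L_n\Bigr).
\]
Thus $a=a_n$ for $2R_{n-1}\le|x|\le R_n$, and in particular near $z_n$, while $a\ge a_n$ for $|x|\le R_n$.

We write $A\lap B$ if $A\le EB$, where $E$ always stands for a factor $\exp(C\nu^{5/2})$. In a statement about level $n$ we read $n$ for $\nu$. Such factors are smaller than any positive power of $D$. They absorb $e^{CK\gamma_n\tau_n}$, $n!^C$, the ratios $a_n/a_{n+1}$, and all the ratios among $D_n,\ell_n,|Z_n|,R_n$ at neighbouring levels.

For a function $F(t,x)$, a profile $U$, and $1\le r\le3$, we define the \emph{pointwise} seminorms
\[
[F]_r=\sum_{j,\alpha}\frac{r^{j+|\alpha|}D^{2|\alpha|/3-j/2}}{(j+|\alpha|)!^2}\,|\partial_t^j\partial_x^\alpha F|,\qquad[U]_r=\sum_k4^{|k|}[U_k]_r.
\]
Let $\langle F\rangle_r$ be the part of $[F]_r$ with $j=0$. By Leibniz's rule all these are submultiplicative. Moreover, if $r'<r$, then
\begin{equation}\label{eq:loss}
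D^{-1/2}[\partial_tF]_{r'}+D^{2/3}[\nabla F]_{r'}\le C(r-r')^{-2}[F]_r.
\end{equation}
We call $F$ \emph{slowly varying} if $|\partial_t^j\partial_x^\alpha F|\le(j+|\alpha|)!^2E^{j+|\alpha|+1}D^{-|\alpha|}$ for all $j,\alpha$. In that case
\begin{equation}\label{eq:slow}
[F]_3\le|F|+D^{-1/4}.
\end{equation}
As usual for Gevrey classes, this property is preserved by products, and by composition with holomorphic functions that are $\lap1$ within a fixed distance of the range. It is also preserved by integration along a resonant characteristic inside $\cO_k$, since there $\nu$ changes by a bounded amount and $|\xi_k|\lap D$.

\subsection{The background and the linearized problem}
Write $x=(x_1,x_2,x')$, where $x'$ is absent if $N=2$, and let
\[
Y_n=\frac{(x-z_n)\cdot\zeta_n}{2\ell_n^2},\qquad\Sigma_n=Y_n+Y_{n+1},\qquad B_n=1+2K\sum_{n_0\le j<n}\tau_j\in[1,2].
\]
Both $Y_n$ and $Y_{n+1}$ vanish at $z_n$. The function $\Sigma_n$ grows at the rate $1+o(1)$ along $\cT_{\theta_n}$ and $\cT_{\theta_{n+1}}$, and at the rate $2+o(1)$ along $\cT_{\pi_n}$.

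For even resonant $k$ we define $m_k$ by $\cT_km_k=0$ and the following conditions: $m_0=a$, $m_{\vk_n}=\eps_na_n\psi_n$, and
\begin{align*}
m_{\pi_n}(t_{n+1},x)&=\eta a_n\,\chi\Bigl(\frac{|\Sigma_n|}{\tau_n}-K\Bigr)\chi\Bigl(\frac{|Y_n|}3\Bigr)\chi\Bigl(\frac{|x'|}{\ell_{n+1}}\Bigr),&&n_0\le n<M,\\
\psi_n(t_n,x)&=\chi\Bigl(\frac{|Y_n|-B_n}{\tau_n}\Bigr)\chi\Bigl(\frac{|(x-z_n)\cdot\omega_n|}{\ell_n}\Bigr)\chi\Bigl(\frac{|x'|}{\ell_n}\Bigr),&&n_0\le n\le M.
\end{align*}
These are the envelopes of the pumps $\pi_n$ and of the probes $\vk_n$. Each $m_k$ is supported in $\cO_k$. We set $P_n=\supp m_{\pi_n}$.

At each point at most one pump index $\pi$ and one probe index $\vk$ are present, and they are linearly independent. Consider $U=A_0+A_\pi e^{i\pi}+A_\vk e^{i\vk}$ with $|A_\pi|+|A_\vk|\le|A_0|/4$. Expanding in powers of $U/A_0-1$ and its conjugate, we find
\[
\cN(U)_k=\Omega_kA_k\quad\text{for }k\in\{0,\pi,\vk\},
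\]
where $\Omega_k$ is a real-valued analytic function of $|A_0|^2,|A_\pi|^2,|A_\vk|^2$. We evaluate $\Omega_k$ at $|A_j|=m_j$ and solve
\[
\cT_k\phi_k=-\lambda_k-\Omega_k
\]
near $\supp m_k$, with $\phi_{\pi_n}(t_{n+1})=0$ and $\phi_{\vk_n}(t_n)=0$. For $k=0$ we take $\phi_0=-\sum_n\varphi_n\int_{t_{n+1}}^t\Omega_0\,ds$, where $t_{M+1}:=0$. From now on,
\[
A_k=m_ke^{i\phi_k},\qquad U^0=\sum_kA_ke^{ik}.
\]
Then $\Pi\cE(U^0)=\Delta U^0$, and $\cE(U^0)=0$ for $|x|\ge R_M/2$. The functions $\ln a$, $m_k/a$, and $\phi_k$ are slowly varying. Hence $[U^0/A_0-1]_3\le1/20$ if $\eta$ is small.

If $U=A_0(1+w)$, then
\begin{equation}\label{eq:exp}
\cN(U)=A_0(1+w)\,h\bigl(-\ln a-\tfrac12\ln(1+w)-\tfrac12\ln(1+\bar w)\bigr).
\end{equation}
At each point we expand this in a power series and use \eqref{eq:h} and submultiplicativity. For the derivatives $\cN^{(j)}$ of order $j\le2$ in $(z,\bar z)$, we get
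\begin{equation}\label{eq:comp}
[\cN^{(j)}(U)]_r\lap a^{1-j}\quad\text{whenever }[U/A_0-1]_r\le1/10.
\end{equation}

On profiles with $w=\Pi w$ we consider the linearized operator
\[
\cL w=(i\cT-\lambda)w-\Pi(Vw+W\bar w),
\]
where
\[
V=\partial_z\cN(U^0)=\bigl(h-\tfrac12h'\bigr)\bigl(\ln\tfrac1{|U^0|}\bigr),\qquad W=\partial_{\bar z}\cN(U^0)=-\tfrac12h'\bigl(\ln\tfrac1{|U^0|}\bigr)\,U^0/\overline{U^0}.
\]
The indices of $V$ and $W$ are combinations of $\pi$ and $\vk$, so $\cL$ does not mix even and odd indices. We denote the odd components by $S_n=w_{\theta_n}$ and $I_n=w_{\vt_n}$. On $\cA_n\cap\cA_{n+1}\cap\cB_m$, with $\{m,m'\}=\{n,n+1\}$, the odd part of $\cL w=0$ reads
\begin{equation}\label{eq:odd}
\begin{aligned}
i\cT S_m&=V_0S_m+W_{\pi_n}\overline{S_{m'}}+W_{\vk_m}\overline{I_m},\\
i\cT S_{m'}&=V_0S_{m'}+W_{\pi_n}\overline{S_m}+V_{\pi_n-\vk_m}I_m,\\
i\cT I_m&=V_0I_m+W_{\vk_m}\overline{S_m}+V_{\vk_m-\pi_n}S_{m'}.
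\end{aligned}
\end{equation}
Elsewhere it is the same system with the absent waves deleted. The coefficient $V_0$ is real and $|V_0|\le n^C$. With $\sfp=m_\pi/a$ and $\sfq=m_\vk/a$, the coefficients $W_\pi$, $W_\vk$, and $V_{\pi-\vk}$ contain the factors $\sfp$, $\sfq$, and $\sfp\sfq$, respectively. The first Fourier coefficient of $(1+\sfp e^{is})/(1+\sfp e^{-is})$ equals $\sfp$. Hence \eqref{eq:h} gives, near $z_n$,
\begin{equation}\label{eq:coef}
\begin{aligned}
W_\pi&=-\tfrac12h'(L_n)\,e^{i(\phi_0+\phi_\pi)}\,\sfp\,\bigl(1+O(1/L_n)\bigr),\\
W_\vk&=-\tfrac12h'(L_n)\,e^{i(\phi_0+\phi_\vk)}\,\sfq\,\bigl(\mathsf a(\sfp)+O(\sfq)\bigr),\\
V_{\pi-\vk}=\overline{V_{\vk-\pi}}&=-\tfrac12h'(L_n)\,e^{i(\phi_\pi-\phi_\vk)}\,\sfq\,\bigl(\mathsf b(\sfp)+O(\sfq)\bigr).
\end{aligned}
\end{equation}
The last factors are real. The functions $\mathsf a,\mathsf b$ depend on $n$, have bounded derivatives, and satisfy $\mathsf a=1+O(\eta)$ and $\mathsf b=O(\sfp)$ with absolute constants. By \eqref{eq:slow}, we have everywhere
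\begin{gather*}
\langle W_{\pi_n}\rangle_3\le\tilde\gamma_n1_{P_n},\qquad\tilde\gamma_n:=\gamma_n(1+C/L_n),\\
\langle W_{\vk_n}\rangle_3+\langle V_{\pi-\vk_n}\rangle_3\le b_n:=n^C\eps_na_n/a.
\end{gather*}
This leads us to the following inequalities, understood in integrated form along the characteristics:
\begin{equation}\label{eq:ineq}
\begin{aligned}
\cT_{\theta_n}s_n&\le s_n+\tilde\gamma_n1_{P_n}s_{n+1}+\tilde\gamma_{n-1}1_{P_{n-1}}s_{n-1}+\textstyle\sum_mb_m\iota_m+f&&\text{on }\cA_n,\\
\cT_{\vt_n}\iota_n&\le\iota_n+b_n\textstyle\sum_ms_m+f&&\text{on }\cB_n.
\end{aligned}
\end{equation}

\begin{Lem}\label{lem:chain}
Let $s_n,\iota_n\ge0$ be bounded, supported in $\cA_n$ and $\cB_n$ respectively, and zero at $t=0$, with the possible exception of $\iota_M$. Assume \eqref{eq:ineq}, with $f\ge0$. Put
\[
y_n=\sup\iota_n,\qquad y_n^*=\sup_{t\in\cJ_n}\iota_n,\qquad f_n=\sup_{\cA_{n-1}\cup\cA_n\cup\cA_{n+1}}f.
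\]
Then $y_M\le C\sup\iota_M(0)+Ef_M$ and
\begin{equation}\label{eq:rec}
y_n\le n^C\fg_n\,y^*_{n+1}+Ef_n\quad(n<M),\qquad s_n\lap y_{n-1}+y_n+y_{n+1}+f_n.
\end{equation}
In particular, if $f$ and $\iota_M(0)$ are $\lap aD^{-3/4}$, then so are all $s_n$ and $\iota_n$.
\end{Lem}
\begin{proof}
Let $(t,x)\in\cA_n$ and $H=\sum_mb_m\iota_m+f_n$. Iterating the first inequality, we bound $s_m(t,x)$ by integrals along broken characteristics that change index only inside a pump. These stay within distance $2\ell_{n+1}$ of $x$. They meet at most one pump $P_j$, with $j\in\{n-1,n\}$. They spend a time at most $CK\tau_j$ in it, because $\Sigma_j$ grows along them at about half the rate of the pump. Hence
\begin{equation}\label{eq:s}
\sum_ms_m(t,x)\le C\int_0^te^{\tilde\gamma_j\min\{t-t',\,CK\tau_j\}}\sup_{|y-x|\le2\ell_{n+1}}H(t',y)\,dt'.
\end{equation}
This proves the bound for $s_n$.

Now let $(t,x)\in\cB_n$. We examine the contribution of each $\iota_m$ to \eqref{eq:s}.
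\begin{itemize}
\item $\iota_n$ contributes only for $t-t'\le C\ell_{n+1}/|Z_n|\le\eps_n$. It gives at most $n^C\eps_ny_n$.
\item $\iota_{n-1}$ does not contribute. It could do so only for $x$ near $z_{n-1}$, that is, for $t\in\cJ_n$. But $X_{n-1}$ arrives there only at about the time $t_n+\tau_{n-1}$.
\item $\iota_{n+1}$ contributes only if $|x-z_n|\le C\ell_{n+1}$, so that $|t-t_n|\le C\ell_{n+1}/|Z_n|$. The relevant $t'$ lie in a subinterval of $\cJ_{n+1}$ of length $C\ell_{n+1}/|Z_{n+1}|$. Since $\tilde\gamma_n(\tau_n+\eps_n)\le\gamma_n\tau_n+1$, the contribution is at most $n^C\fd_ne^{\gamma_n\tau_n}y_{n+1}^*$.
\end{itemize}
On $\cB_n$ we have $b_n\le n^C\eps_n$. Integrating the second inequality in \eqref{eq:ineq}, we get
\[
y_n\le C\sup\iota_n(0)+n^C\fp_n\fd_ne^{\gamma_n\tau_n}y_{n+1}^*+n^C\eps_n^2y_n+Ef_n,
\]
where $y_{M+1}^*=0$. Together with \eqref{eq:tau}, this gives the bounds for $y_n$. Under the last assumption, iteration yields
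\[
y_n\le a_nD_n^{-1/2}\sum_{m\ge n}m!^C\exp(Cm^{5/2})D_m^{-1/4}\lap a_nD_n^{-3/4}.\qedhere
\]
\end{proof}

\begin{Lem}\label{lem:inv}
Let $F=\Pi F$ be a profile supported in $\{|x|\le R_M/2\}$, with $[F]_r\le aD^{-3/4}$. Then the solution to $\cL w=F$, $w(0)=0$, is a profile supported in the same set, and $[w]_r\lap aD^{-3/4}$ uniformly in $r\in[1,3]$.
\end{Lem}
\begin{proof}
This is a linear transport system with smooth coefficients, and the statements about supports follow from Lemma \ref{lem:nu}. Below, one first truncates the seminorms at a finite order, so that they are finite, and then removes the truncation.

Suppose that $i\cT_kw_k=Qw_k+F'$ on $\cO_k$, where $Q$ is real and slowly varying. We apply $\partial_x^\alpha$ and sum over $\alpha$. The term $Q\,\partial_x^\alpha w_k$ does not change the modulus, and the weights do not increase along the characteristic by Lemma \ref{lem:nu} (ii). By \eqref{eq:slow}, in integrated form,
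\begin{equation}\label{eq:scalar}
\cT_k\langle w_k\rangle_r\le\langle w_k\rangle_r+\langle F'\rangle_r.
\end{equation}
Thus $\langle S_n\rangle_r$ and $\langle I_n\rangle_r$ satisfy \eqref{eq:ineq} with $f=[F]_r$, and Lemma \ref{lem:chain} bounds them.

The even components satisfy
\[
(i\cT_k-\lambda_k-\Omega_k)w_k=F_k+2A_k\sum_j\frac{\partial\Omega_k}{\partial|A_j|^2}\Re(\overline{A_j}w_j).
\]
Let $w'$ solve these equations without the last term. That term is a real multiple of $A_k$, so $w_k-w_k'$ is a real multiple of $iA_k$. We may therefore replace $w_j$ with $w'_j$ in it. Two applications of \eqref{eq:scalar} give $\langle w_k\rangle_r\lap aD^{-3/4}$.

Finally, we express $\partial_tw$ by the equation. Trading a time derivative for $2\xi_k\cdot\nabla$ costs the factor $C|\xi_k|D^{-1/2-2/3}\lap D^{-1/6}$. Hence, at each point,
\[
[w]_r\le C\sum_k\langle w_k\rangle_r+ED^{-1/6}[w]_r+[F]_r,
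\]
and the middle term is absorbed.
\end{proof}

\subsection{The signal}
We now show that the gain $\fg_n$ is attained.

\begin{Prop}\label{pr:signal}
There is a solution $w^*$ to $\cL w^*=0$, with odd components only, such that $w^*(0)$ is supported in $\supp\psi_M(0)$ and $[w^*]_3\lap aD^{-1/2}$. Moreover, for $n_0\le n\le M$ and all values of the angles,
\begin{equation}\label{eq:low}
|w^*(t_n+\eps_n,x_n)|\ge n!^{-C}a_nD_n^{-1/2},\qquad x_n:=z_n+2\eps_n(Z_n+\zeta_n).
\end{equation}
\end{Prop}
\begin{proof}
Take $I_M(0)=c_M\psi_M(0)$ with $c_M>0$, and let all other components vanish at $t=0$. We prove by downward induction that there are $c_n\in\mathbb C$ with
\begin{equation}\label{eq:ind}
|I_n-c_n\psi_n|\le\eps_n^{1/2}|c_n|\ \text{ for }t\in\cJ_n,\qquad n^{-C}\fg_n\le\frac{|c_n|}{|c_{n+1}|}\le n^C\fg_n\ \text{ for }n<M.
\end{equation}
We use Lemma \ref{lem:chain} with $s_n=|S_n|$, $\iota_n=|I_n|$, and $f=0$. By its proof, the waves $S_m$ on $\cB_n$ consist of two parts. One is emitted by $I_n$ and is at most $n^C\eps_ny_n$. The other is emitted by $I_{n+1}$ and is met only while $X_n$ passes $z_n$. If $n=M$, the second part is absent and $y_M\le Cc_M$, so \eqref{eq:ind} holds.

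Let $n<M$, assume \eqref{eq:ind} for $n+1$, and set $c_*=c_{n+1}$, $\tau=\tau_n$, $\Sigma=\Sigma_n$. By \eqref{eq:rec}, $y_n\le n^C\fg_n|c_*|$. We denote by $O^*(A)$ any quantity bounded by $n^C\eps_{n+1}^{1/2}A$, and we note that $\eps_n\le\eps_{n+1}^{1/2}$.

Until the time $t_n+\eps_n$, the pump $P_n$ lies in $\{|\Sigma|\le(K+5)\tau\}$. So does the second part of $S_n$, which can be created only inside $P_n$. By \eqref{eq:odd}, $S_{n+1}$ acts on $I_n$ only inside $P_n$. We therefore need the second part only at points of $\supp\psi_n$ with $|\Sigma|\le(K+5)\tau$. Follow the broken characteristics of $\cT_0,\cT_{\pi_n},\cT_{\theta_n},\cT_{\theta_{n+1}}$ from such points back to the time $t_{n+1}$. They stay in the set
\[
|Y_n|\le B_n+6\tau,\qquad|\Sigma|\le(K+9)\tau,\qquad|x'|\le2\ell_n.
\]
There $|Y_{n+1}|\le B_{n+1}$, provided $K\ge15$. Hence, at the relevant times, the last two cut-offs in $m_{\pi_n}$ equal $1$, and so do the first and the third in $\psi_{n+1}$. The following computations take place on these characteristics.

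\emph{Step 1: delivery.} The waves $S_n$ and $S_{n+1}$ vanish until $X_{n+1}$ passes, which happens during $\cJ_{n+1}$. In that interval $\phi_0,\phi_{\pi_n},\phi_{\vk_{n+1}}$ are $O^*(1)$, since they vanish at $t_{n+1}$. The change of $\sfp$ is $O^*(1)$ as well. The integral of $\psi_{n+1}^2$ along a characteristic of $S_n$ or $S_{n+1}$ equals
\[
\bigl(1+O^*(1)\bigr)\frac{\ell_{n+1}}{|Z_{n+1}|}\int_0^\infty\chi^2\,ds.
\]
Set $\beta_n=\frac12h'(L_n)\fd_n\int_0^\infty\chi^2\,ds$. By \eqref{eq:odd}, \eqref{eq:coef}, and the inductive hypothesis, at the end of $\cJ_{n+1}$ we have
\begin{equation}\label{eq:data}
S_{n+1}=i\beta_n\mathsf a(\sfp)\,\overline{c_*},\qquad S_n=i\beta_n\mathsf b(\sfp)\,c_*,
\end{equation}
up to errors $O^*(\fd_n|c_*|)$.

\emph{Step 2: amplification.} Consider the model system
\begin{equation}\label{eq:model}
i\cT\widehat S_{n+1}=V_0\widehat S_{n+1}+W_{\pi_n}\overline{\widehat S_n},\qquad i\cT\widehat S_n=V_0\widehat S_n+W_{\pi_n}\overline{\widehat S_{n+1}},
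\end{equation}
with the data \eqref{eq:data} at time $t_{n+1}$. Its coefficients and phases are computed with $a=a_n$, without probes, and with only the first cut-off in $m_{\pi_n}$. They depend only on $(t,\Sigma)$, have first derivatives at most $n^C$, and differ from the true ones by $O^*(1)$. Put $\Theta=|\beta_nc_*|e^{\gamma_n\tau}$. Since $\gamma_n\tau/L_n\to0$, Gronwall's lemma gives, up to the time $t_n+\eps_n$,
\[
|\widehat S_m|\le3\Theta,\qquad|\partial_t\widehat S_m|+|\partial_\Sigma\widehat S_m|\le n^C\Theta.
\]
It also shows that the second part of $S_m$ equals $\widehat S_m(t,\Sigma)+O^*(\Theta)$.

In the region $|\Sigma|\le(K-5)\tau$ at time $t_n$, the model solution depends only on points where $\sfp=\eta$. There $V_0,\Omega_0,\Omega_{\pi_n}$ are constant, and \eqref{eq:mu} says that $\mu_n=2V_0-\Omega_0-\Omega_{\pi_n}$. Hence
\[
\phi_0+\phi_{\pi_n}=-2V_0(t-t_{n+1}).
\]
After multiplication by $e^{iV_0(t-t_{n+1})}$, \eqref{eq:model} becomes $i\dot u_1=\gamma\overline{u_2}$, $i\dot u_2=\gamma\overline{u_1}$, with $\gamma$ real and $|\gamma|=\gamma_n(1+O(1/L_n))$. Its solution is $u_2(s)=u_2(0)\cosh\gamma s-i\overline{u_1(0)}\sinh\gamma s$, and symmetrically for $u_1$. Therefore $\widehat S_n(t_n,\cdot)$ and $\phi_0(t_n,\cdot)$ are constant in this region, and
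\begin{equation}\label{eq:amp}
|\widehat S_n(t_n,\Sigma)|=\bigl(\tfrac12+O(\eta)\bigr)\Theta\quad\text{for }|\Sigma|\le(K-5)\tau.
\end{equation}

\emph{Step 3: pick-up.} Along a characteristic of $I_n$, the function $\Sigma$ changes at a constant rate of modulus $v=(1+o(1))|Z_n|/\ell_{n+1}$. For $|t-t_n|\le\eps_n$, both $\phi_{\vk_n}$ and the change of $\psi_n$ along it are $O^*(1)$. We integrate the last equation in \eqref{eq:odd} and find
\[
I_n=c_n\psi_n+O^*(\fg_n|c_*|)\quad\text{for }t\in\cJ_n,
\]
where, with the model values at time $t_n$,
\[
c_n=\frac{ih'(L_n)\eps_n}{2v}\int_{|\Sigma|\le(K+5)\tau}\Bigl(\mathsf a(\sfp)e^{i\phi_0}\overline{\widehat S_n}+\mathsf b(\sfp)e^{-i\phi_{\pi_n}}\widehat S_{n+1}\Bigr)d\Sigma.
\]
This number is the same for all the characteristics. By \eqref{eq:amp}, the integral has modulus $K\tau\Theta\,(1+O(\eta)+O(1/K))$, with absolute constants. We fix $\eta$ and $K$ so that the last factor lies in $[1/2,2]$. Then \eqref{eq:tau} gives the second part of \eqref{eq:ind}. The first part follows because $n^C\eps_{n+1}^{1/2}\le\eps_n^{1/2}$.

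\emph{Step 4: conclusion.} Choose $c_M$ so that $|c_{n_0}|=a_{n_0}D_{n_0}^{-1/2}$. Then $|c_n|$ equals $a_nD_n^{-1/2}$ up to a factor between $n!^{-C}$ and $n!^C$, and $y_n\le n^C|c_n|$. At the point $(t_n+\eps_n,x_n)$ we have $\psi_n=1$ and $|S_m|\le n^C\eps_ny_n$, which gives \eqref{eq:low}.

By \eqref{eq:rec}, $|w_k^*|\lap aD^{-1/2}$. By \eqref{eq:slow}, the differences $\langle w_k^*\rangle_3-|w^*_k|$ then satisfy \eqref{eq:ineq} with source and initial value $\lap aD^{-3/4}$. Lemma \ref{lem:chain} bounds them. Time derivatives are recovered as in Lemma \ref{lem:inv}.
\end{proof}

\subsection{Approximate solutions}

\begin{Prop}\label{pr:app}
For every $\sigma\in[0,1]$ there is a profile $U$ such that
\begin{equation}\label{eq:app}
[U-U^0-\sigma w^*]_1\lap aD^{-3/4},\qquad\sum_k2^{|k|}[\cE(U)_k]_1\le\exp(-ce^{\nu}).
\end{equation}
Moreover, $\cE(U)=0$ for $|x|>R_M/2$, and $U(0,x)$ does not depend on $\sigma$ for $|x|\le D_M/2$.
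\end{Prop}
\begin{proof}
Let $r_j=1+1/j$. We measure remainders by
\[
\{F\}_r=a^{-1}D^{3/4}\bigl([\Pi F]_r+D^{-1}[\Pi'F]_r\bigr).
\]
Start from $U^1=U^0+\sigma w^*$ and $F^1=(\Pi+\Pi')\cE(U^1)$. The profile $\Pi F^1$ consists of $\Delta U^1$ and a term quadratic in $w^*$, while $\Pi'F^1=-\Pi'\cN(U^1)$. By \eqref{eq:loss} and \eqref{eq:comp}, $[\Pi F^1]_2\lap aD^{-1}$ and $[\Pi'F^1]_2\lap a$. Thus $\{F^1\}_{r_1}\le1/2$.

Suppose that $F^j=(\Pi+\Pi')F^j$ is supported in $\{|x|\le R_M/2\}$ and $\{F^j\}_{r_j}\le2^{-j}$. Define $w$ and $w'$ by
\[
\cL w=-\Pi F^j,\quad w(0)=0,\qquad w'_k=(\Pi'F^j)_k/\lambda_k,
\]
and set $U^{j+1}=U^j+w+w'$. By Lemmas \ref{lem:res} and \ref{lem:inv},
\begin{equation}\label{eq:w}
[w]_{r_j}\lap2^{-j}aD^{-3/4},\qquad[w']_{r_j}\lap2^{-j}aD^{-7/4}.
\end{equation}
In particular, $[U^{j+1}-U^0]_{r_j}\lap aD^{-1/2}$ uniformly in $j$. We have
\[
(\Pi+\Pi')\bigl(\cE(U^{j+1})-\cE(U^j)\bigr)=-F^j+\widetilde F^{j+1},
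\]
where
\[
\widetilde F^{j+1}=\Delta(w+w')+i\cT w'-(\Pi+\Pi')\bigl(\cN(U^{j+1})-\cN(U^j)\bigr)+\Pi(Vw+W\bar w).
\]
By \eqref{eq:comp} and \eqref{eq:w},
\[
[\cN(U^{j+1})-\cN(U^j)-Vw-W\bar w]_{r_j}\lap2^{-j}aD^{-5/4},\qquad[Vw+W\bar w]_{r_j}\lap2^{-j}aD^{-3/4}.
\]
We have $|\xi_k|\lap D$ for the indices of $w'$, so \eqref{eq:loss} gives
\[
[\Delta(w+w')]_{r_{j+1}}+[\cT w']_{r_{j+1}}\lap2^{-j}j^8aD^{-5/4}.
\]
Altogether,
\begin{equation}\label{eq:gain}
\{\widetilde F^{j+1}\}_{r_{j+1}}\le2^{-j}j^8D^{-1/3}.
\end{equation}

We continue the iteration only where \eqref{eq:gain} is a gain. With $m=\lfloor\ln j\rfloor$, let $\varpi_j=1$ if $m<n_0$ and $\varpi_j=1-\chi(|x|/R_m)$ otherwise. By Lemma \ref{lem:nu} (i), for $|x|\le R_M/2$ we have
\[
j\le e^{\nu+1}\ \text{ on }\supp\varpi_j,\qquad j\ge e^{\nu-1}\ \text{ on }\supp(1-\varpi_j).
\]
Since $[\varpi_j]_3\le2$, the profile $F^{j+1}=\varpi_{j+1}\widetilde F^{j+1}$ satisfies $\{F^{j+1}\}_{r_{j+1}}\le2^{-j-1}$. This closes the induction.

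We have $F^j=0$ for $j\ge e^M$, so the sequence $U^j$ ends with a profile $U$. The first estimate in \eqref{eq:app} follows from \eqref{eq:w}. Furthermore,
\[
\cE(U)=\sum_{j\ge2}(1-\varpi_j)\widetilde F^j-(1-\Pi-\Pi')\cN(U).
\]
Only the terms with $j\ge e^{\nu-1}$ contribute to the sum, and \eqref{eq:gain} bounds them. The last term only has indices with $|k|>e^{n(k)}\ge e^\nu$, for which $2^{|k|}\le2^{-e^\nu}4^{|k|}$. This proves the second estimate.

Each operation above is either local or the inversion of $\cL$, which is independent of $\sigma$ and has finite speed of propagation. Hence $U$ is independent of $\sigma$ outside a closed forward cone over $\supp\psi_M(0)$. This support lies in $\{|x|>D_M/2\}$.
\end{proof}

\subsection{Exact solutions}
For $\Lambda\ge1$ we use two norms of Gelfand--Shilov type. With $N_k(f)=\max_{|\alpha|+|\beta|=k}|x^\alpha\partial^\beta f|_2$, let
\[
\|f\|_\Lambda=\sum_{k\ge0}\frac{N_k(f)}{\Lambda^kk!^2},\qquad\|f\|^*_\Lambda=\sup_{x,\beta}\frac{e^{\sqrt{|x|/\Lambda}}\,|\partial^\beta f(x)|}{\Lambda^{|\beta|}|\beta|!^2}.
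\]

\begin{Lem}\label{lem:GS}
(i) $\|f\|_{C\Lambda}\le C\Lambda^N\|f\|_\Lambda^*$ and $\|f\|^*_{C\Lambda}\le C\Lambda^N\|f\|_\Lambda$.

(ii) If $|\partial^\beta Q|\le A(\Lambda/2)^{|\beta|}|\beta|!^2$ for all $\beta$, then $\|Qf\|_\Lambda\le2A\|f\|_\Lambda$.

(iii) $\|f_1f_2\|_\Lambda\le C\Lambda^N\|f_1\|_\Lambda\|f_2\|_\Lambda$.

(iv) $\|e^{it\Delta}f\|_{\Lambda e^{2t}}\le e^t\|f\|_\Lambda$ for $t\ge0$.
\end{Lem}
\begin{proof}
Part (i) follows from Sobolev's embedding and the bounds $ce^{\sqrt s}\le\sup_ks^k/k!^2\le e^{2\sqrt s}$. Part (ii) is Leibniz's rule. In (iii) we put the factor with fewer derivatives, say $j\le k/2$, in $L^\infty$. This costs $C\Lambda^N(j+N)^{2N}$, and the power of $j$ is absorbed by the spare factor $\binom kj^{-1}\le2^{-j}$. For (iv), commuting $x^\alpha$ with $\Delta$ gives $\frac d{dt}N_k\le2kN_k+k(k-1)N_{k-2}$ along the free flow, and we sum over $k$.
\end{proof}

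Let $u$ and $\mathsf r=i\partial_tu+\Delta u-\cN(u)$ be the functions obtained from $U$ and $\cE(U)$ through \eqref{eq:sub}. By Leibniz's rule, if $Z\ge1$ and $|\xi_k|\le|k|Z$, then
\begin{equation}\label{eq:der}
|\partial_x^\beta(Fe^{i\xi_k\cdot x})|\le2^{|k|}[F]_1(4Z)^{|\beta|}|\beta|!^2.
\end{equation}

\begin{Prop}\label{pr:exact}
There is $v$ with $v(0)=0$ such that $u+v$ solves the equation in \eqref{eq} on $[0,1]\times\R^N$ and $|\partial_x^\beta v|\le C_\beta\,a^2$ for all $\beta$.
\end{Prop}
\begin{proof}
Let $\Lambda_n=5^{-n}R_n$ and $\delta_n=\exp(-2^n)$. Note that $\Lambda_{n-1}\ll|Z_n|\ll\Lambda_n$. Put $\chi_{n_0-1}=0$, $\chi_M=1$, and
\[
\chi_n=\chi\Bigl(\frac{|x|}{R_n}\Bigr)\Bigl(1-\chi\Bigl(\frac{|x-X_{n+1}(t)|}{30\ell_{n+1}}\Bigr)\Bigr)\quad\text{for }n_0\le n<M.
\]
On $\supp\chi_n$ we have $a\ge a_{n+1}$, and only indices with $|\xi_k|\le|k||Z_n|$ occur. We solve successively
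\[
(i\partial_t+\Delta)v_n=\chi_n\bigl(\cN(u+v_n)-\cN(u)-\mathsf r\bigr),\qquad v_n(0)=0,
\]
starting from $v_{n_0-1}=0$, and take $v=v_M$. The increment $d_n=v_n-v_{n-1}$ has to satisfy
\begin{equation}\label{eq:d}
\begin{gathered}
(i\partial_t+\Delta)d_n=\chi_n\bigl(\cN(u+v_{n-1}+d_n)-\cN(u+v_{n-1})\bigr)+f_n,\\
f_n=(\chi_n-\chi_{n-1})\bigl(\cN(u+v_{n-1})-\cN(u)-\mathsf r\bigr).
\end{gathered}
\end{equation}
We claim that, for a fixed constant $C_0$,
\begin{equation}\label{eq:claim}
\|d_n(t)\|^*_{C_0\Lambda_n}\le\delta_n\ \text{ for all }t,\qquad\|d_n(t)\|^*_{C_0\Lambda_n}\le\delta_n^4\ \text{ for }t\le t_n.
\end{equation}
Assume this for the levels $j<n$. If $m\ge j$ and $|x|\ge R_m$, then $|x|/\Lambda_j\ge5^m$. Comparing with the definition of $a$, we get
\begin{equation}\label{eq:dj}
|\partial^\beta d_j|\le\delta_j^{1/2}a^2(C_0\Lambda_j)^{|\beta|}|\beta|!^2.
\end{equation}

\emph{The nonlinear term.} We expand the first term on the right of \eqref{eq:d} as $\sum_{l+l'\ge1}Q_{ll'}d_n^l\overline{d_n}^{\,l'}$. By \eqref{eq:exp}, \eqref{eq:der}, and \eqref{eq:dj}, $Q_{ll'}$ satisfies the assumption of Lemma \ref{lem:GS} (ii) with $A=n^C(C/a_{n+1})^{l+l'-1}$ for every $\Lambda\ge C|Z_n|$. So, for $\Lambda_n\le\Lambda\le e^2\Lambda_n$, this term is $n^C$-Lipschitz on the ball $\|d_n\|_\Lambda\le\delta_n$. In the same way, on $\supp\chi_n$ we have $\cN(u+v_{n-1})-\cN(u)=Qv_{n-1}+Q'\overline{v_{n-1}}$, where $Q$ and $Q'$ satisfy that assumption with $A=n^C$.

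\emph{The source.} The function $\chi_n-\chi_{n-1}$ is supported where $|x|\ge R_{n-1}$ or $|x-X_n(t)|\le60\ell_n$, if $n>n_0$. On this set $|x|\ge R_{n-2}$ always, and $|x|\ge R_{n-1}$ unless $t\in\cJ_n$. We estimate $\|f_n\|_{\Lambda_n}$ by Lemma \ref{lem:GS} (i), ignoring factors $\exp(n^C)$.
\begin{itemize}
\item For $d_j$ with $j\le n-2$, and for $d_{n-1}$ when $t\notin\cJ_n$, half of the spatial decay in \eqref{eq:claim} gives the factor $\exp(-c\,5^{n/2})\le\delta_n^5$.
\item If $t\in\cJ_n$, then $t\le t_{n-1}$. So $d_{n-1}$ contributes at most $\delta_{n-1}^4=\delta_n^2$.
\item On the support of $(\chi_n-\chi_{n-1})\mathsf r$ we have $\nu\ge n-2$ and $|x|\le2R_n$. By \eqref{eq:app} and \eqref{eq:der}, this term contributes at most $\exp(C5^{n/2}-ce^n)\le\delta_n^5$.
\end{itemize}
Here we used $2<\sqrt5<e$. If $n=n_0$, only the last term is present. Thus
\[
\|f_n(t)\|_{\Lambda_n}\le\exp(n^C)\bigl(\delta_n^5+1_{\cJ_n}(t)\,\delta_n^2\bigr).
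\]

By Lemma \ref{lem:GS} (iv), Duhamel's formula for \eqref{eq:d} is a contraction for the norm $\sup_te^{-n^Ct}\|d_n(t)\|_{\Lambda_ne^{2t}}$, on the ball of radius $\delta_n^{3/2}$. Gronwall's lemma then gives
\[
\|d_n(t)\|_{\Lambda_ne^{2t}}\le\exp(n^C)\bigl(\delta_n^5+1_{t>t_n}\delta_n^2\bigr).
\]
With Lemma \ref{lem:GS} (i), which fixes $C_0$, this proves \eqref{eq:claim}. The bound for $v$ follows by summing \eqref{eq:dj}.
\end{proof}

\subsection{Proofs of Theorems \ref{th:multi} and \ref{th:main}}

\begin{proof}[Proof of Theorem \ref{th:multi}]
Let $\Psi_\sigma^M=u+v$ be the solution given by Propositions \ref{pr:app} and \ref{pr:exact}. Then $a/2\le|\Psi^M_\sigma|\le2a$. By \eqref{eq:der} and Lemma \ref{lem:nu} (i), for $|x|\le R_M$,
\[
|x^\alpha\partial_x^\beta\Psi_\sigma^M|\le C_{\alpha,\beta}\sup_{n\ge n_0}\exp\bigl((|\alpha|+|\beta|)(n+2)^3-(n-1)^{7/2}\bigr).
\]
The right-hand side is finite, is independent of $M$, and tends to $0$ as $n_0\to\infty$. The equation gives local bounds for the time derivatives. Hence every subsequence of $(\Psi^M_\sigma)_M$ has a further subsequence that converges locally, with all derivatives, to a smooth solution. On a fixed ball, $a$ does not depend on $M$ for large $M$, so the limit vanishes nowhere. The limit is also bounded in $\mathscr S$, and therefore it belongs to $\mathcal C([0,1];\mathscr S)$.

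Fix a subsequence along which $\Psi_0^M$ converges to a limit $\Psi_0^*$. For each $\sigma$, extract from it a further subsequence along which $\Psi_\sigma^M$ converges to a limit $\Psi_\sigma^*$. Since $\Psi_\sigma^M(0)=\Psi_0^M(0)$ for $|x|\le D_M/2$, all the $\Psi_\sigma^*$ have the same initial datum. This datum lies in any given neighbourhood of $0$ in $\mathscr S$ if $n_0$ is large.

As $M\to\infty$, the time $t_n+\eps_n$ tends to $T_n=\eps_n+\sum_{j\ge n}\tau_j$, while $x_n$ does not depend on $M$. By \eqref{eq:low}, \eqref{eq:app}, Proposition \ref{pr:exact}, and the inequality $a\le D^{-1}$,
\[
|\Psi_\sigma^*-\Psi_{\sigma'}^*|(T_n,x_n)\ge a_nD_n^{-1/2}\Bigl(|\sigma-\sigma'|\,n!^{-C}-\exp(Cn^{5/2})D_n^{-1/4}\Bigr).
\]
If $\sigma\ne\sigma'$, this is positive for all large $n$. Finally, $T_n\to0$ by \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Proposition \ref{pr:uniq} shows that (i) implies (ii). Clearly (ii) implies (iii). By Theorem \ref{th:multi}, (iii) implies (i).
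\end{proof}

\begin{thebibliography}{99}
\bibitem{Ardila} A. H. Ardila, \emph{Orbital stability of Gausson solutions to logarithmic Schr\"odinger equations}, Electron. J. Differential Equations 2016, No. 335.
\bibitem{Bensaid} M. Bensaid, \emph{The Cauchy problem for logarithmic Schr\"odinger equation with a perturbation of power law nonlinearity}, arXiv:2609.19217.
\bibitem{BBM} I. Bia{\l}ynicki-Birula, J. Mycielski, \emph{Nonlinear wave mechanics}, Ann. Physics 100 (1976), 62--93.
\bibitem{CDS} R. Carles, E. Dumas, C. Sparber, \emph{Multiphase weakly nonlinear geometric optics for Schr\"odinger equations}, SIAM J. Math. Anal. 42 (2010), 489--518.
\bibitem{CG} R. Carles, I. Gallagher, \emph{Universal dynamics for the defocusing logarithmic Schr\"odinger equation}, Duke Math. J. 167 (2018), 1761--1801.
\bibitem{Caz83} T. Cazenave, \emph{Stable solutions of the logarithmic Schr\"odinger equation}, Nonlinear Anal. 7 (1983), 1127--1140.
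\bibitem{CazBook} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, AMS, 2003.
\bibitem{CH} T. Cazenave, A. Haraux, \emph{\'Equations d'\'evolution avec non lin\'earit\'e logarithmique}, Ann. Fac. Sci. Toulouse Math. (5) 2 (1980), 21--51.
\bibitem{CL} T. Cazenave, P.-L. Lions, \emph{Orbital stability of standing waves for some nonlinear Schr\"odinger equations}, Comm. Math. Phys. 85 (1982), 549--561.
\bibitem{Christ} M. Christ, \emph{Nonuniqueness of weak solutions of the nonlinear Schr\"odinger equation}, arXiv:math/0503366.
\bibitem{CP} M. P. Coiculescu, S. Palasek, \emph{Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data}, arXiv:2503.14699.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010), 39--113.
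\bibitem{DS} J. Dahne, V. \v{S}ver\'ak, \emph{Non-uniqueness for the complex Ginzburg--Landau equation}, arXiv:2609.08985.
\bibitem{Gerard} P. G\'erard, \emph{Remarques sur l'analyse semi-classique de l'\'equation de Schr\"odinger non lin\'eaire}, S\'eminaire \'Equations aux D\'eriv\'ees Partielles 1992--1993, \'Ecole Polytechnique, Exp. XIII.
\bibitem{Hayashi} M. Hayashi, \emph{Uniqueness of solutions for the logarithmic Schr\"odinger equation}, arXiv:2503.20531.
\bibitem{HO} M. Hayashi, T. Ozawa, \emph{The Cauchy problem for the logarithmic Schr\"odinger equation revisited}, arXiv:2309.01695.
\bibitem{MS} J. Mederski, J. Schino, \emph{Normalized solutions to Schr\"odinger equations in the strongly sublinear regime}, Calc. Var. Partial Differential Equations 63 (2024); arXiv:2306.06015.
\bibitem{Peng} Q. Peng, \emph{Sharp non-uniqueness of singular solutions to the one-dimensional periodic cubic nonlinear Schr\"odinger equation}, arXiv:2608.07866.
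\bibitem{Thomann} L. Thomann, \emph{Instabilities for supercritical Schr\"odinger equations in analytic manifolds}, J. Differential Equations 245 (2008), 249--280.
\bibitem{Yud} V. I. Yudovich, \emph{Uniqueness theorem for the basic nonstationary problem in the dynamics of an ideal incompressible fluid}, Math. Res. Lett. 2 (1995), 27--38.
\end{thebibliography}

\end{document}
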